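\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\half}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}_\infty}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Loewner Equations in Domains of Arbitrary Connectivity]{The Chordal Loewner Equation for Arbitrary Curves in Domains of Arbitrary Connectivity}
\author{Claude}
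\date{Autonomous unpublished manuscript}

\begin{abstract}
Drenning used the Poisson kernel for excursion reflected Brownian motion to prove a Loewner equation for a simple curve that grows in a half-plane with finitely many slits and never touches them. We prove the equation in every subdomain of the half-plane with bounded complement, whatever its connectivity, and for every continuous curve. The curve may cross itself, run through holes, or swallow them. In this generality the Poisson kernel can fail to exist at some boundary points, and the tip of the curve can correspond to an interval. We show that the kernel exists off a countable set and that, at almost every capacity time, the tip is sent to a single point where the kernel exists. We also prove a measure-driven equation for general growing hulls.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Results}
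The chordal Loewner equation encodes a simple curve $\gamma$ in the upper half-plane $\half$ by a continuous real function $U_t$. The conformal maps $g_t:\half\setminus\gamma[0,t]\to\half$ with $g_t(z)=z+a(t)/z+\cdots$ satisfy
\begin{equation}\label{LE}
\dot g_t(z)=\frac{\dot a(t)}{g_t(z)-U_t},\qquad U_t=g_t(\gamma(t)).
\end{equation}
Schramm \cite{Sch} defined SLE through this equation. This renewed interest in its multiply connected analogs, which go back to Komatu \cite{Kom}. Bauer and Friedrich \cite{BF} gave the chordal version. Lawler \cite{Law06} identified its vector field with the Poisson kernel for \emph{excursion reflected Brownian motion} (ERBM), a Brownian motion for which each hole acts as one point. Drenning \cite[Theorem 1.1]{Dre} proved the equation in that form. If $D$ is $\half$ minus finitely many horizontal slits, $\gamma$ is a simple curve in $D$ starting on $\R$, and $h_t(z)=z+b(t)/z+\cdots$ maps $D\setminus\gamma[0,t]$ onto another such domain $S_t$, then
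\begin{equation}\label{KL}
\dot h_t(z)=-\dot b(t)\,\CH_{S_t}(h_t(z),\tilde U_t),\qquad \tilde U_t=h_t(\gamma(t)),
\end{equation}
where $\CH$ is the complex Poisson kernel for ERBM.

Chen, Fukushima, and Rohde \cite{CFR} proved \eqref{KL} using Brownian motion with darning, and Chen and Fukushima \cite{CF} solved it for a given driving function. B\"ohm and Lauf \cite{BL} treated several curves in the radial setting. Murayama extended \eqref{KL} to locally growing hulls \cite{Mur1}, and then to general hulls with a driving measure \cite{Mur3}. The latter is the most general result we know of. In all of this work there are finitely many holes and the hull stays away from them, so that $S_t$ moves in a fixed finite-dimensional moduli space. The breakdown of that motion is studied in \cite{Mur2}. The purpose of this paper is to remove both restrictions.

Let $\Y$ be the set of all domains $D\subset\half$ such that $\half\setminus D$ is bounded. A \emph{hole} of $D$ is a bounded component of $\C\setminus D$. There may be uncountably many holes, and they may accumulate on $\R$. A conformal map between two members of $\Y$ is \emph{normalized} if $h(z)-z\to0$ at infinity. By reflection, we then have $h(z)=z+b/z+\cdots$ with $b$ real. Exactly one normalized map $h_D$ on $D$ maximizes $b$, and we call the maximum $b(D)$. We call $S$ a \emph{chordal standard domain} if $h_S$ is the identity. These are Koebe's minimal slit domains, and $h_D$ is the only normalized map of $D$ onto one of them (Proposition \ref{canon}).

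The Green's function $G_D$ for ERBM makes sense for every $D\in\Y$. We define it analytically and do not need the process. If $S$ is a chordal standard domain, we call $\xi\in\R$ \emph{regular} for $S$ if
\begin{equation}\label{Hdef}
H_S(z,\xi)=\lim_{w\to\xi}\frac{G_S(z,w)}{2\imag w}
\end{equation}
exists for every $z\in S$. In that case $\CH_S(\cdot,\xi)$ is the holomorphic function on $S$ with imaginary part $\pi H_S(\cdot,\xi)$ that vanishes at infinity. When there are finitely many slits, every point is regular and this is the kernel in \eqref{KL}. In general, all but countably many points are regular (Proposition \ref{kernel}), and exceptions do occur (Example \ref{ladder}).

Let $\gamma:[0,\infty)\to\overline\half$ be continuous with $\gamma(0)\in\R$. Let $D_t$ be the unbounded component of $D\setminus\gamma[0,t]$, and put
\begin{equation}\label{notation}
h_t=h_{D_t},\qquad S_t=h_t(D_t),\qquad b(t)=b(D_t)-b(D_0).
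\end{equation}
The \emph{tip} $C_t$ is the hole of $D$ containing $\gamma(t)$ if there is one, and is $\{\gamma(t)\}$ otherwise. Our main result is the following.

\begin{theorem}\label{main}
For every $D\in\Y$ and every such curve $\gamma$, the function $b$ is continuous and nondecreasing, and the following hold.
\begin{enumerate}
\item For $db$-almost every $t$, the map $h_t(z)$ has a limit $\tilde U_t\in\R$ as $z\to C_t$ in $D_t$, and $\tilde U_t$ is regular for $S_t$.
\item For every $t\geq0$ and $z\in D_t$,
\begin{equation}\label{maineq}
h_t(z)=h_0(z)-\int_0^t\CH_{S_s}(h_s(z),\tilde U_s)\,db(s).
\end{equation}
\item If $\gamma$ is simple and $\gamma(0,\infty)\subset D$, then (1) holds for every $t>0$, and $\tilde U_t$ and the integrand in \eqref{maineq} are continuous there. Thus \eqref{KL} holds whenever $\dot b(t)$ exists. If $D$ contains a half-disk centered at $\gamma(0)$, this extends to $t=0$.
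\end{enumerate}
\end{theorem}

Part (3) contains Drenning's equation. For general curves, ``almost every'' cannot be replaced by ``every'' and $\tilde U$ need not be continuous. To see this, let $D=\half\setminus([-1,1]+i)$ and let $\gamma$ go straight up to $i$, follow the slit to $1+i$, and go up from there. At the time of the hit, $h_t$ has no limit at the tip. Before it $\tilde U_t=0$ by symmetry, and afterwards $\tilde U_t$ restarts from the image of $1+i$, which is positive.

We deduce Theorem \ref{main} from a result about general hulls. Write $D'\prec D$ if $D'\subset D$ and every hole of $D'$ is a hole of $D$. Holes may be absorbed in passing from $D$ to $D'$.

\begin{theorem}\label{chain}
Let $D_t\in\Y$, $0\leq t\leq T$, satisfy $D_t\prec D_s$ for $s<t$, and suppose the function $b$ in \eqref{notation} is continuous. For $db$-almost every $s$ there is a compactly supported probability measure $\nu_s$, carried by the regular points of $S_s$, such that
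\[h_t(z)=h_0(z)-\int_0^t\int_\R\CH_{S_s}(h_s(z),\xi)\,\nu_s(d\xi)\,db(s),\qquad z\in D_t.\]
\end{theorem}

When there are finitely many holes and none is absorbed, this is due to Murayama \cite{Mur3}, who also allows unbounded hulls. We do not treat unbounded hulls, or the converse problem of recovering the hulls from the driving function.

\subsection{Outline of the Paper}
Section \ref{sBG} collects classical facts. Section \ref{sER} defines ER-harmonic functions and the Green's function in an arbitrary domain. Section \ref{sPK} constructs the Poisson kernel. Slits can accumulate at a real point, so the reflection principle is not available there. We use instead a monotonicity property along horizontal lines. In Section \ref{sLE} we prove Theorem \ref{chain}. The main step is to find a quantity that increases with the hull, and that would increase at an infinite rate if growth took place at an irregular point. In Section \ref{sCurve} we show that the tip of a curve is sent to a single point at almost every time, and prove Theorem \ref{main}.

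\section{Background}\label{sBG}

\subsection{Some Notation}
We write $z=x+iy$ and also use $x$ and $y$ for the coordinate functions. The open disk of radius $r$ about $z$ is $B_r(z)$, and $B_r=B_r(0)$. The letter $c$ denotes a positive constant whose value may change. The letter $R$ denotes a radius such that the complements in $\half$ of the domains under discussion are relatively compact in $B_R$. Fix a smooth function $\kappa$ that equals $1$ on $B_1$ and is supported in $B_2$, and let $\kappa_r(z)=\kappa(z/r)$.

For $D\in\Y$, let $A(D)$ be the unbounded component of $\C\setminus D$ and let $\hat D=\C\setminus A(D)$. A \emph{cell} is a hole or a single point of $D$. A subset of $\hat D$ is \emph{saturated} if it is a union of cells.

\subsection{Some Plane Topology}
We use three standard facts.
\begin{itemize}
\item[(T1)] Each cell has a neighborhood basis of Jordan domains bounded by polygons in $D$ with rational vertices. We call these \emph{Jordan neighborhoods}. They are saturated.
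\item[(T2)] If $O$ is open, connected, and saturated, then $O\cap D$ is connected.
\item[(T3)] If two closed subsets of the sphere have connected intersection and neither separates $z_1$ from $z_2$, then their union does not separate $z_1$ from $z_2$.
\end{itemize}
To get (T1), exhaust $D$ by polygonal domains. Fact (T2) holds for Jordan neighborhoods because $D$ is connected, and follows in general by chaining them. Fact (T3) is Janiszewski's theorem \cite[Chapter 1]{Pom}. When we apply it, we add $\infty$ to unbounded sets.

\subsection{Harmonic Functions Near Infinity}
Suppose $p$ is bounded and harmonic on $\{z\in\half:|z|>r_0\}$ and tends to $0$ at real points with $|x|>r_0$. By reflection, for any $r>r_0$,
\begin{equation}\label{coef}
p(z)=\sum_{k\geq1}[p]_k\imag(-z^{-k}),\qquad [p]_k=\frac{2r^k}{\pi}\int_0^\pi p(re^{i\theta})\sin k\theta\,d\theta .
\end{equation}
If $p\geq0$, then $|[p]_k|\leq kr^{k-1}[p]_1$. Combined with Harnack's inequality, this gives the following.

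\begin{lemma}\label{normal}
Let $p_n\geq0$ be as above, with a common $r_0$ and with $[p_n]_1=1$. Suppose that, near any given compact subset of $D\in\Y$, $p_n$ is nonnegative and harmonic for large $n$. Then a subsequence converges locally uniformly on $D$, and the coefficients in \eqref{coef} converge to those of the limit. If $p_n=\imag F_n$ with $F_n$ holomorphic and $F_n(\infty)=0$, then $F_n$ converges along this subsequence to a function vanishing at $\infty$.
\end{lemma}

\subsection{Parallel Slit Maps}
The next result is due to Hilbert, Koebe, de Possel, and Gr\"otzsch. See \cite[Chapter III]{AS} and \cite[Chapter V]{Gol}.

\begin{theorem}\label{classical}
Let $\Omega$ be a domain in the sphere containing $\infty$. Among the univalent functions $z+a/z+\cdots$ on $\Omega$, exactly one maximizes $\real a$. The complement of its image has area zero, and the components of that complement are horizontal segments or points. If $\Omega_n$ is an exhaustion of $\Omega$ by smoothly bounded domains, the extremal functions of $\Omega_n$ converge locally uniformly to that of $\Omega$.
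\end{theorem}

We also recall that a univalent function $z+a/z+\cdots$ on $\{|z|>r\}$ omits no value of modulus greater than $2r$.

\section{Excursion Reflected Harmonic Functions}\label{sER}

\subsection{Definition and Basic Properties}
Our definition adapts the Dirichlet space used for finitely many holes in \cite{CFR}. The functions it produces are essentially the principal functions of \cite{AS}.

Let $D\in\Y$. Let $\T(D)$ be the set of compactly supported Lipschitz functions on $\C$ that are locally constant outside some compact subset of $D$. Such a function is constant near each hole and vanishes near $A(D)$. Let $V(D)$ be the completion of $\T(D)$ for the inner product
\[\E(f,g)=\int_\C\nabla f\cdot\nabla g,\qquad \E(f)=\E(f,f).\]
Since these functions vanish on the lower half-plane, the Poincar\'e inequality embeds $V(D)$ in $H^1_{\rm loc}(\C)$. Gradients of elements of $V(D)$ vanish almost everywhere off $D$. By weak compactness, $V(D)$ is closed under composition with Lipschitz functions fixing $0$ and under products of bounded elements. It is also closed under multiplication by elements of $\T(D)$ and by $\kappa_r$ for $r\geq R$. By (T1), if $E$ is a compact subset of an open saturated set $O$, some $[0,1]$-valued $\chi\in\T(D)$ is supported in $O$ and equals $1$ near $E$.

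\begin{definition}
A function $p$ on an open saturated set $O$ is \emph{ER-harmonic} if $\chi p\in V(D)$ and $\E(p,\chi)=0$ for every $\chi\in\T(D)$ supported in $O$.
\end{definition}

Such a function is harmonic on $O\cap D$, and $\E(p,f)=0$ for every $f\in V(D)$ with compact support in $O$. If $O=\hat D$, the flux of $p$ across every smooth Jordan curve in $D$ is zero, so $p$ has a harmonic conjugate on $D$.

The next proof is Lebesgue's argument for monotone functions.

\begin{lemma}\label{cont}
Let $W\subset\C$ be bounded and open. Suppose $p\in V(D)$ and $\E(p,f)=0$ for every $f\in\T(D)$ supported in $W$. Then $p$ is continuous on $W$, constant on the part of each hole in $W$, and zero on $A(D)\cap W$. For open $W'\Subset W$, its extreme values on $\overline{W'}$ are attained on $\partial W'$. If $B_r(z)\subset W$ and $\delta<r$, then
\begin{equation}\label{osc}
\bigl(\osc_{B_\delta(z)}p\bigr)^2\leq\frac{2\pi}{\log(r/\delta)}\int_{B_r(z)}|\nabla p|^2 .
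\end{equation}
\end{lemma}

\begin{proof}
Choose $f_n\in\T(D)$ converging to $p$ with $\sum\|f_{n+1}-f_n\|_{H^1(W)}<\infty$. For any center, $f_n$ converges to $p$ uniformly on almost every circle in $W$. Call such circles good. Let $B\Subset W$ be a finite union of disks bounded by good circles, and let $k>\max_{\partial B}p$. For large $n$ the function $(f_n-k)_+\mathbf 1_B$ belongs to $\T(D)$. Testing against it and taking a weak limit gives $\E((p-k)_+\mathbf 1_B)=0$. Thus $p\leq k$ almost everywhere on $B$. The same applies to $-p$.

It follows that for almost every $\varrho\in(\delta,r)$, the square of the essential oscillation on $B_\delta(z)$ is at most $2\pi\varrho\int_{\partial B_\varrho(z)}|\nabla p|^2$. Dividing by $\varrho$ and integrating gives \eqref{osc}, and hence continuity. If $k>\max_{\partial W'}p$, cover $W'\cap\{p\geq k\}$ by finitely many good disks in $W'$ to see that $p\leq k$ on $W'$. Finally, $f_n$ is constant on each component of $\C\setminus D$, and a nondegenerate component meets all small circles about each of its points. This gives the remaining assertions.
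\end{proof}

Applying the lemma to $\chi p$, we see that ER-harmonic functions are continuous, are constant on holes, and satisfy the maximum principle on \emph{all} open subsets of $O$, saturated or not. We record three more properties.

First, if ER-harmonic functions converge locally uniformly on $O\cap D$, the limit is ER-harmonic on $O$. Indeed, the convergence is locally uniform on $O$ by (T1) and the maximum principle. It then holds in $H^1_{\rm loc}(O)$ by the inequality $\int\chi^2|\nabla p|^2\leq4\int p^2|\nabla\chi|^2$, which comes from testing with $\chi^2p$.

Second, ER-harmonicity is invariant under normalized conformal maps. If $L\subset D$ is a smoothly bounded compact connected region, each component of $\C\setminus L$ meets $D$ in a connected set. Hence restriction identifies $\T(D)$ with the locally Lipschitz functions on $D$ that vanish near $\infty$ and are locally constant off a compact subset of $D$. This description and $\E$ are conformally invariant. When we transport a function by a conformal map, we always extend it across the holes.

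Third, if $D'\prec D$, then $D'=D\cap\hat D'$ and $\T(D')\cdot\T(D)\subset\T(D')\subset\T(D)$. So $V(D')\subset V(D)$, and functions that are ER-harmonic on $\hat D$ restrict to ER-harmonic functions on $\hat D'$.

\subsection{The Green's Function and Conformal Mapping}
Let $q$ be one of the functions
\[(1-\kappa_R)y_+,\qquad(1-\kappa_R)xy_+,\qquad-\pi^{-1}\kappa_\delta(\cdot-z)\log|\cdot-z|,\]
where $B_{3\delta}(z)\subset D$. The pointwise Laplacian of $q$ on $\half$ is bounded and has bounded support. So there is a unique $g\in V(D)$ with $\E(g,f)=\int_\half f\Delta q$ for all $f\in V(D)$. In the three cases we denote $q+g$ by
\[v_D,\qquad u_D,\qquad G_D(z,\cdot).\]
Away from the pole, these functions are ER-harmonic on $\hat D$. By Lemma \ref{cont} they are continuous on $\C$ and vanish on $A(D)$. Since $g$ has finite energy, it has an expansion \eqref{coef}. The maximum principle and (T1) show that $v_D$ and $G_D(z,\cdot)$ are positive on $\hat D$. The maximum principle also shows that the properties just listed determine the three functions. In particular, $G_D$ is invariant under normalized maps.

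Let $p_1,p_2$ be two such functions. Let $\psi$ be a smooth compactly supported function that vanishes near their poles and equals $1$ on $B_R$ outside small disks about the poles. Then $\psi p_j\in V(D)$, so $\E(p_1,\psi p_2)=\E(p_2,\psi p_1)=0$. Subtracting, we see that Green's second identity holds with no contribution from $\partial D$. It gives $G_D(z,w)=G_D(w,z)$ and
\begin{equation}\label{Gexp}
[G_D(z,\cdot)]_1=\frac2\pi v_D(z),\qquad[G_D(z,\cdot)]_2=\frac2\pi u_D(z).
\end{equation}

\begin{proposition}\label{canon}
Exactly one normalized map $h_D$ on $D$ maximizes $b$, and $\imag h_D=v_D$. It is the only normalized map of $D$ onto a chordal standard domain. If $S$ is a chordal standard domain, then $\hat S=\half$, the holes are horizontal segments or points, $\half\setminus S$ has area zero, and $y$ is ER-harmonic on $\half$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the union of $D$, its reflection in $\R$, and $\{R<|z|\leq\infty\}$. Let $h$ be the map of Theorem \ref{classical}. By uniqueness it commutes with conjugation, so it restricts to a normalized map on $D$ with $h(D)=h(\Omega)\cap\half$. Take a symmetric exhaustion $\Omega_n$ with extremal maps $h^n$, and let $D^n=\Omega_n\cap\half$. The function $\imag h^n$ vanishes on $\partial A(D^n)$, and is constant with zero flux on the smooth boundary of each hole. Hence it equals $v_{D^n}$. The spaces $V(D^n)$ increase to a dense subspace of $V(D)$, so $v_{D^n}\to v_D$. Thus $\imag h=v_D$, and $h$ does not depend on $R$. Every normalized map extends to $\Omega$ if $R$ is large, so $h_D=h$ is the unique maximizer.

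The coefficient $b$ is additive under composition. So a normalized map is extremal exactly when its image is a chordal standard domain. The last statement follows by taking $D=S$.
\end{proof}

The integral of $|\nabla v_D|^2$ over $B_{R+1}$ is the area of $h_D(D\cap B_{R+1})$, a set contained in $\overline B_{2R+2}$. So \eqref{osc} gives, with $c$ depending only on $R$,
\begin{equation}\label{modulus}
v_D(z)\leq c\,(\log(1/\delta))^{-1/2}\quad\text{if }\dist(z,A(D)\cap B_R)<\delta<1 .
\end{equation}

\begin{lemma}\label{energy}
Let $D'\prec D$, $p=v_D-v_{D'}$, and $\tau=b(D')-b(D)$. Then $p\geq0$, $[p]_1=\tau$, and $\E(p)=\pi\tau$.
\end{lemma}

\begin{proof}
The first two claims follow from the maximum principle on $\hat D'$ and Proposition \ref{canon}. Since $\kappa_rp\in V(D)$ and $\kappa_rv_{D'}\in V(D')$, we have $\E(v_D,\kappa_rp)=\E(p,\kappa_rv_{D'})=0$. Therefore
\[\E(p,\kappa_rp)=\E(p,\kappa_rv_{D'})-\E(v_{D'},\kappa_rp)=\int(v_{D'}\nabla p-p\nabla v_{D'})\cdot\nabla\kappa_r .\]
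As $r\to\infty$, the left side tends to $\E(p)$ and the right side to $\int_0^\pi2\tau\sin^2\theta\,d\theta$.
\end{proof}

\section{The Poisson Kernel}\label{sPK}

Throughout this section $S$ is a chordal standard domain, and we drop it from the notation. In particular $u=u_S$. The fact that $y$ is ER-harmonic lets us work one horizontal line at a time. Square tilings of planar graphs are used in a similar spirit in \cite{BS,Geo}.

\subsection{Monotonicity Along Horizontal Lines}
Let $Q=(-r,r)\times(0,r)$ with $r>R$. A \emph{cutoff} is a smooth compactly supported $\eta:\R\to[0,1]$ that equals $1$ on $[-R,R]$. Let $p$ be ER-harmonic on $Q$, let $\eta$ be a cutoff supported in $(-r,r)$, and let $\theta$ be smooth. For $\chi\in C_c^\infty(0,r)$ the function $\theta'(p)\chi(y)\eta(x)$ belongs to $V(S)$. Testing against it gives, in the sense of distributions,
\begin{equation}\label{lines}
\frac{d^2}{dy^2}\int\theta(p)\eta\,dx=\int\theta''(p)|\nabla p|^2\eta\,dx-\int\theta(p)\eta''\,dx .
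\end{equation}
Approximating the positive part by smooth convex functions, we also get
\begin{equation}\label{convex}
\frac{d^2}{dy^2}\int p_+\eta\,dx\geq-\int p_+\eta''\,dx .
\end{equation}

\begin{lemma}\label{mono}
Let $p$ be continuous on $\overline Q$ and ER-harmonic on $Q$. Suppose $p$ is zero on the bottom side and nondecreasing along the top side, and that $\partial_xp>0$ near each point of the open vertical sides. Then $p$ is nondecreasing in $x$ on $Q$.
\end{lemma}

\begin{proof}
The function $M(y)=\max_{x_1\leq x_2}[p(x_1+iy)-p(x_2+iy)]$ is continuous and vanishes at $0$ and $r$. Suppose its maximum is positive. Let $y_0$ be the largest point where the maximum is attained, and let $x_1<x_2$ realize $M(y_0)$. Choose $x_0\in(x_1,x_2)$ with $p(x_2+iy_0)<p(x_0+iy_0)<p(x_1+iy_0)$, and put
\[M_1(y)=\max_{x\leq x_0}p(x+iy),\qquad M_2(y)=\min_{x\geq x_0}p(x+iy).\]
Then $M_1-M_2\leq M$, with equality at $y_0$.

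Let $J$ be an interval about $y_0$ so short that $\sup_Jp(x_0+iy)<\inf_JM_1$. Given $y_1<y_2$ in $J$, let $l$ be the affine function that agrees with $M_1$ at $y_1$ and $y_2$. The function $p-l(y)$ is ER-harmonic, so its maximum over $[-r,x_0]\times[y_1,y_2]$ is attained on the boundary. It is not attained on the left side, where $p$ increases inward. On the other three sides $p\leq l$. Hence $M_1\leq l$ on $[y_1,y_2]$, and $M_1$ is convex on $J$. In the same way $M_2$ is concave near $y_0$. So $M_1-M_2$ is convex near $y_0$ and has a maximum there. It is therefore constant near $y_0$, contrary to the choice of $y_0$.
\end{proof}

\begin{lemma}\label{limit}
Suppose in addition that $|p|\leq cy$ on $\partial Q$. Then there is a nondecreasing function $m_p$ on $(-r,r)$ such that $p(w)/\imag w\to m_p(\xi)$ as $w\to\xi$, for every continuity point $\xi$ of $m_p$.
\end{lemma}

\begin{proof}
By the maximum principle $|p|\leq cy$ on $Q$. So the functions $x\mapsto p(x+iy)/y$ are nondecreasing and uniformly bounded. For $\sigma\in\R$ let $\Theta(y)=\int(p-\sigma y)_+\eta\,dx$. By \eqref{convex}, $\Theta(y)+cy^2$ is convex for some $c$. It vanishes at $0$, so $\Theta(y)/y$ converges as $y\to0$.

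Thus all pointwise subsequential limits $m$ of $p(\cdot+iy)/y$ give the same value to $\int(m-\sigma)_+\eta\,dx$, for every $\sigma$. They therefore have the same distribution under $\eta\,dx$. Being nondecreasing, they agree almost everywhere on $\{\eta>0\}$. As $\eta$ is arbitrary, Helly's theorem shows that $p(\cdot+iy)/y$ converges to one function $m_p$ at its continuity points. Monotonicity in $x$ turns this into an unrestricted limit.
\end{proof}

\subsection{Existence and Basic Properties}
By \eqref{coef}, $\partial_xu\geq y/2$ when $|z|$ is large. So both lemmas apply to $u$ for all large $r$. We write $m=m_S$ for the resulting nondecreasing function on $\R$. It satisfies $m(x)=x+o(1)$ at $\pm\infty$. Put
\[K(z,w)=\frac{\pi G(z,w)}{2\imag w}.\]
For $w\in S$, \eqref{Gexp} says that $[K(\cdot,w)]_1=1$ and $[K(\cdot,w)]_2=u(w)/\imag w$. For fixed $z\in S$, the maximum principle and \eqref{coef} give
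\begin{equation}\label{Kbound}
K(z,w)\leq\frac{c}{1+|w|^2}\quad\text{for $w$ outside a neighborhood of $z$.}
\end{equation}

\begin{proposition}\label{kernel}
A point $\xi\in\R$ is regular if and only if $m$ is continuous at $\xi$. In that case $H(\cdot,\xi)$ is ER-harmonic on $\half$ and
\begin{equation}\label{Hexp}
\CH(z,\xi)=-\frac1z-\frac{m(\xi)}{z^2}+O(|z|^{-3}),\qquad z\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Suppose $m$ is continuous at $\xi$. Take $r>|\xi|$ large and $z\in\half\setminus\overline Q$. Near the top and vertical sides of $Q$, both $G(z,\cdot)$ and its $x$-derivative are $O(y)$. So for small $\delta>0$ the functions $u\pm\delta G(z,\cdot)$ satisfy the hypotheses of Lemma \ref{limit}. The corresponding functions $m_\pm$ are nondecreasing, and $m_++m_-=2m$ off a countable set. Hence both are continuous at $\xi$, and $K(z,w)$ converges as $w\to\xi$. By Lemma \ref{normal} and the identity theorem, it then converges for every $z\in S$. (It is enough to consider $w\in S$, since $S$ is dense in $\half$.)

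Conversely, let $\xi$ be regular. By Lemma \ref{normal}, $K(\cdot,w)$ converges locally uniformly on $S$ together with its coefficients. So the limit is ER-harmonic, and $u(w)/\imag w$ converges. This gives the continuity of $m$ at $\xi$ and \eqref{Hexp}.
\end{proof}

\begin{example}\label{ladder}
Let $J_n=[-1+2^{-n},1-2^{-n}]$ and let $S$ be $\half$ minus the slits $J_n+8^{-n}i$, $n\geq1$. The slits are isolated, so $y$ is ER-harmonic and $S$ is a chordal standard domain. By symmetry $u$ is odd in $x$, so it vanishes on the slits and $m=0$ on $(-1,1)$. Let $\omega_n$ be the ordinary harmonic measure of $J_n$ in $\half$. It is at least $1/4$ on the $n$th slit, so $|u-xy|\leq4\sum8^{-n}\omega_n$ by the maximum principle. Since $\omega_n(1+iy)\leq2^ny/\pi$, we get $u(1+iy)/y\geq1-4/(3\pi)>0$. Thus $1$ is not regular.
\end{example}

\begin{proposition}\label{poisson}
If $p$ is bounded and ER-harmonic on $\half$, then for $z\in S$,
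\[p(z)=\lim_{\epsilon\to0}\int_\R H(z,x)\,p(x+i\epsilon)\,dx .\]
In particular, $\int H(z,x)\,dx=1$.
\end{proposition}

\begin{proof}
Apply \eqref{lines} with $\theta(p)=p^2$. Since $\int p^2\eta\,dx$ is bounded, integrating twice shows that $\int_{\{0<y<1\}}y|\nabla p|^2\eta<\infty$ for every cutoff $\eta$. Also $|\nabla p|\leq c/y$ outside $B_{2R}$. Together with the Cauchy--Schwarz inequality, these facts give
\begin{equation}\label{grad}
\int_{\{\epsilon<y<2\epsilon\}}\frac{|\nabla p|}{1+x^2}\to0,\qquad\epsilon\to0 .
\end{equation}

Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\epsilon(y)=\chi(y/\epsilon)$ and $G=G(z,\cdot)$. For small $\epsilon$ and large $r$, testing $G$ against $p\chi_\epsilon\kappa_r$ and $p$ against $G\chi_\epsilon\kappa_r$, with the pole excised as usual, gives
\[2p(z)=\int(p\nabla G-G\nabla p)\cdot\nabla(\chi_\epsilon\kappa_r).\]
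The part containing $\nabla\kappa_r$ is $O(1/r)$. Letting $r\to\infty$ and integrating by parts,
\[2p(z)=-\int G\,p\,\chi_\epsilon''-2\int G\,\chi_\epsilon'\,\partial_yp .\]
By \eqref{Kbound} and \eqref{grad}, the last integral tends to $0$, and replacing $p(x+iy)$ by $p(x+i\epsilon)$ in the first changes it by $o(1)$. By dominated convergence we may then replace $G(z,x+iy)$ by $2yH(z,x)$. Since $-\int y\chi_\epsilon''\,dy=1$, the formula follows.
\end{proof}

Thus $p=\int H(\cdot,x)p^*(x)\,dx$ for every weak-$*$ limit point $p^*\in L^\infty(\R)$ of $p(\cdot+i\epsilon)$. We will combine this with the following consequence of \eqref{Hexp}. If $g$ is bounded with compact support and $p=\int H(\cdot,x)g(x)\,dx$, then
\begin{equation}\label{moments}
\pi[p]_1=\int g\,dx,\qquad\pi[p]_2=\int mg\,dx .
\end{equation}

\subsection{The Harmonic Measure of a Half-Line}
For $a\in\R$ let
\[\phi_a(z)=\int_a^\infty H(z,\xi)\,d\xi .\]
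By \eqref{Hdef}, $H(z,\cdot)$ is continuous on the set of regular points. So $\phi_a$ is a limit of Riemann sums, locally uniformly on $S$ by Harnack's inequality. Hence it is ER-harmonic on $\half$, with values in $[0,1]$.

At a real point $x\neq a$ with $|x|>R$, it has the boundary value $\mathbf 1_{\{x>a\}}$. For instance, let $x<a$. The boundary Harnack inequality in a half-disk about $x$ gives $K(z,w)\leq c\,(\imag z)K(z_0,w)$ for a fixed $z_0$, all $z$ near $x$, and all $w$ outside the half-disk. Hence $\phi_a\leq cy$ near $x$.

The sign change argument in the next proof is an instance of the total positivity of planar hitting kernels; compare \cite{Fom}.

\begin{lemma}\label{phimono}
The function $\phi_a$ is nondecreasing in $x$.
\end{lemma}

\begin{proof}
Let $z_1,z_2\in S$ have the same imaginary part, with $z_1$ to the left of $z_2$. The harmonic function $\partial_xu$ is nonnegative and not identically zero, so it is positive on $S$. As $u$ is nondecreasing in $x$, this gives $u(z_1)<u(z_2)$. Let $d=G(z_2,\cdot)-G(z_1,\cdot)$. By \eqref{Gexp}, $[d]_1=0$ and $[d]_2>0$. So $d$ is negative just above the real axis far to the left, and positive far to the right. By the maximum principle, every component of $\{d>0\}$ contains $z_2$ and every component of $\{d<0\}$ contains $z_1$. So both sets are connected.

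Let $e(\xi)=H(z_2,\xi)-H(z_1,\xi)$, and suppose $e(\xi_1)>0>e(\xi_2)$ for regular points $\xi_1<\xi_2$. Then a path in $\{d>0\}$ joins $\xi_1$ to a real point far to the right, and a path in $\{d<0\}$ joins $\xi_2$ to a real point far to the left. These paths must meet in $\half$, which is impossible. So $e$ changes sign at most once, from negative to positive. Since $\int e=0$, we get $\int_a^\infty e\geq0$. Finally, $S$ is dense in almost every horizontal line and $\phi_a$ is continuous.
\end{proof}

The next estimate is what will keep the driving measure away from irregular points.

\begin{proposition}\label{blowup}
For every $a\in\R$,
\[\frac{\min\{\phi_a(w),1-\phi_a(w)\}}{\imag w}\to\infty\quad\text{as }w\to a\text{ in }\half .\]
\end{proposition}

\begin{proof}
Write $\phi=\phi_a$. Take $r>\max\{R,|a|\}$ and a cutoff $\eta$ equal to $1$ on $[-r,r]$. Let $L=\int_a^\infty\eta\,dx$. For any weak-$*$ limit point $\phi^*$, the function $\phi^*-\mathbf 1_{(a,\infty)}$ is supported in $[-r,r]$ and its Poisson integral is zero. By \eqref{moments} its integral is zero. So $\int\phi\eta\,dx\to L$ as $y\to0$. By \eqref{lines} this function of $y$ has a bounded second derivative, and so
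\begin{equation}\label{mass}
\int\phi(x+iy)\eta(x)\,dx=L+O(y).
\end{equation}

Suppose the proposition fails. Reflecting in the imaginary axis if necessary, we may assume that $\phi(x_n+iy_n)\leq My_n$ for some $M$ and some $x_n+iy_n\to a$. For $\lambda>0$ let $\Theta_\lambda(y)=\int\min\{\phi,\lambda y\}\eta\,dx$. Applying \eqref{convex} to $\lambda y-\phi$ gives
\[\Theta_\lambda''\leq-\int\min\{\phi,\lambda y\}\eta''\,dx\leq2c_0,\]
with $c_0$ independent of $\lambda$. Since $\Theta_\lambda(0+)=0$, the function $\Theta_\lambda(y)/y-c_0y$ is nonincreasing. By Lemma \ref{phimono}, $\Theta_\lambda(y_n)/y_n\leq M\int\eta+\lambda\int_{x_n}^\infty\eta$. Hence, for all $y$ and $\lambda$,
\[\Theta_\lambda(y)\leq\lambda yL+My\int\eta\,dx+c_0y^2 .\]
Take $\lambda=1/(2y)$. Since $\min\{\phi,1-\phi\}=2\min\{\phi,1/2\}-\phi$, \eqref{mass} gives
\begin{equation}\label{sharp}
\int\min\{\phi,1-\phi\}\,\eta\,dx=O(y).
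\end{equation}

For small $y$ we have $\phi(-r+iy)<1/4$ and $\phi(r+iy)>3/4$. By \eqref{sharp}, $\phi(\cdot+iy)$ passes from $1/4$ to $3/4$ on an interval of length $O(y)$. So $\int|\nabla\phi|^2\eta\,dx\geq c/y$ for almost every small $y$. By \eqref{lines}, the function $\Theta(y)=\int\phi(1-\phi)\eta\,dx$ then satisfies $\Theta''\leq-c/y$ near $0$. Hence $\Theta'(y)\to\infty$ as $y\to0$. But $0\leq\Theta(y)=O(y)$ by \eqref{sharp}, which is a contradiction.
\end{proof}

\section{The Loewner Equation for Growing Hulls}\label{sLE}

\subsection{A Single Step}
In this subsection and the next, $D'\prec D$. We write $S=h_D(D)$, $S'=h_{D'}(D')$, $\tau=b(D')-b(D)$, and
\[F=h_D\circ h_{D'}^{-1}:S'\to S,\qquad F(z)=z-\tau/z+O(|z|^{-2}).\]
As in \cite{GB} and \cite{Mur3}, we start from an integral representation of one step. Those papers use the kernel of the later domain. We need the kernel of the earlier one.

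Choose $\epsilon_n\downarrow0$ so that almost every point of each line $\{y=\epsilon_n\}$ is in $S'$. Take $r$ so large that $F$ extends holomorphically across $\{x\in\R:|x|\geq r\}$ and is real there. Let $\rho_n$ be the image of Lebesgue measure on $[-r,r]$ under $x\mapsto F(x+i\epsilon_n)$. These measures have uniformly bounded supports. After passing to a subsequence they converge weakly on $\overline\half$. Let $\rho$ be the restriction of the limit to $\half$. It does not change if $r$ is increased. Put
\[\mu(dw)=\pi^{-1}\imag w\,\rho(dw).\]

\begin{proposition}\label{step}
The measure $\mu$ has mass $\tau$, and
\begin{equation}\label{rep}
v_D(z)-v_{D'}(z)=\int_\half K_S(h_D(z),w)\,\mu(dw),\qquad z\in D'.
\end{equation}
Every $w\in\half\cap\supp\mu$ is a limit of points $h_D(z_n)$, where $z_n\in D'$ converges to a point $\zeta\in\partial\hat D'$ with $v_D(\zeta)=\imag w$.
\end{proposition}

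\begin{proof}
Suppose $p$ is bounded, ER-harmonic for $S'$ on $\half$, and tends to $0$ at real points with $|x|\geq r$. By Proposition \ref{poisson} and \eqref{moments},
\[\pi[p]_1=\lim_{n\to\infty}\int_{-r}^rp(x+i\epsilon_n)\,dx .\]
For $p=(v_D-v_{D'})\circ h_{D'}^{-1}=\imag F-y$, this says that $\pi\tau=\int\imag w\,\rho(dw)$.

Next take $p=(G_D(z,\cdot)-G_{D'}(z,\cdot))\circ h_{D'}^{-1}$, whose singularity is removable. We have $p(x+i\epsilon_n)=G_S(h_D(z),F(x+i\epsilon_n))+o(1)$ uniformly. Since $F$ is injective, the supports of the $\rho_n$ eventually avoid a fixed neighborhood of $h_D(z)$. Using \eqref{Gexp}, we get $2(v_D(z)-v_{D'}(z))=\int G_S(h_D(z),w)\,\rho(dw)$, which is \eqref{rep}.

A point $w\in\half\cap\supp\mu$ is a limit of points $F(x_n+i\epsilon_n)$. The points $z_n=h_{D'}^{-1}(x_n+i\epsilon_n)$ are bounded. Any limit point $\zeta$ of them has $v_{D'}(\zeta)=0$ and $v_D(\zeta)=\imag w$, and hence lies in $\partial\hat D'$.
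\end{proof}

\subsection{A Monotone Quantity}
Suppose $\phi$ is bounded and harmonic near $\infty$ in $\half$, with boundary values $0$ far to the left and $1$ far to the right. Then $p=\phi-1+\pi^{-1}\arg z$ has an expansion \eqref{coef}. For $\sigma\in\R$ we set
\[\Lambda_\sigma(\phi)=\pi([p]_2-\sigma[p]_1).\]
For the functions $\phi_a$ of $S$, \eqref{moments} gives $\Lambda_\sigma(\phi_a)-\Lambda_\sigma(\phi_{a'})=\int_a^{a'}(m_S-\sigma)\,dx$. So $\Lambda_\sigma(\phi_a)$ is largest when $m_S(a-)\leq\sigma\leq m_S(a+)$. Define
\[N_D(\sigma)=b(D)+\max_a\Lambda_\sigma(\phi_a).\]

\begin{proposition}\label{lyap}
For every $\sigma$ we have $N_{D'}(\sigma)\geq N_D(\sigma)$. Furthermore, if $m_S(a-)\leq\sigma_1<\sigma_2\leq m_S(a+)$, then
\[\sum_{j=1}^2\bigl(N_{D'}(\sigma_j)-N_D(\sigma_j)\bigr)\geq\pi(\sigma_2-\sigma_1)\int_\half\frac{\min\{\phi_a,1-\phi_a\}(w)}{\imag w}\,\mu(dw).\]
\end{proposition}

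\begin{proof}
Given $\sigma$, let $a$ and $a'$ be maximizing points for $S$ and $S'$. The function $\psi=\phi_a\circ F$ is ER-harmonic for $S'$ and takes values in $[0,1]$. Since
\[\log F(z)=\log z-\tau z^{-2}+O(|z|^{-3}),\qquad 1/F(z)=1/z+O(|z|^{-3}),\]
we have $\Lambda_\sigma(\psi)=\Lambda_\sigma(\phi_a)-\tau$. Hence $N_{D'}(\sigma)-N_D(\sigma)=\Lambda_\sigma(\phi^{S'}_{a'})-\Lambda_\sigma(\psi)$.

For any weak-$*$ limit point $\psi^*$, the difference $\phi^{S'}_{a'}-\psi$ is the Poisson integral in $S'$ of the compactly supported function $\mathbf 1_{(a',\infty)}-\psi^*$. So by \eqref{moments}, for large $r$,
\[N_{D'}(\sigma)-N_D(\sigma)=\lim_{n\to\infty}\int_{-r}^r(m_{S'}(x)-\sigma)\bigl(\mathbf 1_{\{x>a'\}}-\psi(x+i\epsilon_n)\bigr)\,dx .\]
We have $m_{S'}\geq\sigma$ to the right of $a'$ and $m_{S'}\leq\sigma$ to the left. So the integrand is at least $|m_{S'}(x)-\sigma|\min\{\psi,1-\psi\}(x+i\epsilon_n)$. This proves the first claim.

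For the second, the same $a$, and hence the same $\psi$, serves for both $\sigma_1$ and $\sigma_2$. Since $|m_{S'}-\sigma_1|+|m_{S'}-\sigma_2|\geq\sigma_2-\sigma_1$, the sum is at least
\[(\sigma_2-\sigma_1)\liminf_n\int\min\{\phi_a,1-\phi_a\}\,d\rho_n\geq(\sigma_2-\sigma_1)\int_\half\min\{\phi_a,1-\phi_a\}\,d\rho .\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{chain}}\label{pfchain}
Write $v_t=v_{D_t}$. If $b(s)=b(t)$, then $v_s=v_t$ by Lemma \ref{energy}, and so $D_s=D_t$. We may therefore index the family by capacity and assume $b(t)=t$.

We first show that $v_t\to v_s$ uniformly as $t\downarrow s$. By the maximum principle, the maximum of $p=v_s-v_t$ is attained on $A(D_t)$, where $p=v_s$. Suppose $v_s(\zeta)\geq2\delta$ at some $\zeta\in A(D_t)$. Then $\zeta\in B_R$, and by uniform continuity $v_s\geq\delta$ on $B_r(\zeta)$ for some $r<1$ independent of $t$ and $\zeta$. Every circle about $\zeta$ meets $A(D_t)$. The Sobolev inequality on circles, the Poincar\'e inequality, and Lemma \ref{energy} give
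\[\frac{\delta^2r^2}2\leq\int_0^r\Bigl(\sup_{\partial B_\varrho(\zeta)}p^2\Bigr)\varrho\,d\varrho\leq c\,\E(p)=c\pi(t-s).\]
This is impossible for $t$ close to $s$, which proves the claim. In particular, each compact subset of $D_s$ lies in $D_t$ for $t$ close to $s$.

By Lemma \ref{energy}, Lemma \ref{normal} applies to the quotients $(h_s-h_t)/(t-s)$. So $t\mapsto h_t(z)$ is Lipschitz on $[0,t_0]$ when $z\in D_{t_0}$. For almost every $s$, it is differentiable at $s$ for all $z\in D_s$ with rational coordinates. By Lemma \ref{normal} it is then differentiable at $s$ for all $z\in D_s$, and $\dot h_s$ is holomorphic and vanishes at $\infty$. By Proposition \ref{lyap}, the functions $t\mapsto N_{D_t}(\sigma)$ are monotone. So for almost every $s$ they have finite derivatives at $s$ for all rational $\sigma$. Fix $s<T$ with both properties.

Let $\mu_{s,t}$ be the measure of Proposition \ref{step} for $D_t\prec D_s$. The probability measures $\mu_{s,t}/(t-s)$ are supported in $\overline B_{2R}\cap\{y\leq\sup(v_s-v_t)\}$. Along some sequence $t_n\downarrow s$ they converge weakly to a probability measure $\nu_s$ on $\R$.

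Let $a$ be irregular for $S_s$. By Proposition \ref{kernel} there are rationals $\sigma_1<\sigma_2$ between $m_{S_s}(a-)$ and $m_{S_s}(a+)$. By Proposition \ref{lyap} and the choice of $s$,
\[\sup_n\int\frac{\min\{\phi_a,1-\phi_a\}(w)}{\imag w}\,\frac{\mu_{s,t_n}(dw)}{t_n-s}<\infty .\]
By Proposition \ref{blowup} the integrand tends to infinity at $a$, so $\nu_s(\{a\})=0$. There are only countably many irregular points, so $\nu_s$ is carried by the regular ones.

Extend $K_{S_s}(h_s(z),\cdot)$ to the regular points by its limit. It is bounded near $\R$ by \eqref{Kbound} and continuous at $\nu_s$-almost every point. Dividing \eqref{rep} by $t_n-s$ and passing to the limit, we obtain
\[-\imag\dot h_s(z)=\pi\int H_{S_s}(h_s(z),\xi)\,\nu_s(d\xi).\]
A holomorphic function that vanishes at $\infty$ is determined by its imaginary part. Hence $\dot h_s(z)=-\int\CH_{S_s}(h_s(z),\xi)\,\nu_s(d\xi)$. Integrating in $s$ completes the proof. \qed

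\section{The Loewner Equation for Curves}\label{sCurve}

Let $D$ and $\gamma$ be as in Theorem \ref{main}. We work on a fixed interval $[0,T]$, take $R$ so large that $\gamma[0,T]\subset B_R$, and write $v_t=v_{D_t}$. Unless we say otherwise, cells and Jordan neighborhoods refer to $D$.

\subsection{Some Capacity Estimates}
The set $E_t=A(D)\cup\bigcup_{s\leq t}C_s$ is connected, and it is closed by (T1). The unbounded component $O$ of $\C\setminus E_t$ is saturated and has connected complement. By (T2), $O\cap D=D_t$. By (T1), the holes of $D$ in $O$ are components of $\C\setminus D_t$. Hence $\hat D_t=O$. It follows that
\[\partial\hat D_t\subset E_t\subset A(D_t),\qquad D_t\prec D_s\quad(s<t).\]
Each $v_t$ is constant on every hole of $D$.

\begin{lemma}\label{time}
The function $b$ is continuous and nondecreasing. For $t_0\in[0,T]$ and $\lambda\geq0$,
\[db\bigl(\{t\in[t_0,T]:v_{t_0}(\gamma(t))\leq\lambda\}\bigr)\leq4R\lambda/\pi .\]
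\end{lemma}

\begin{proof}
Monotonicity follows from Lemma \ref{energy}. Let $t_0\leq s_1<t_1\leq\dots\leq s_n<t_n$, and suppose $v_{t_0}\circ\gamma\leq\lambda$ on each $[s_j,t_j]$. Put $p_0=0$ and $p_k=\sum_{j\leq k}(v_{s_j}-v_{t_j})$. Then $p_k\leq v_{t_0}$, and $p_k$ is ER-harmonic on $\hat D_{t_k}$.

We claim that $p_k\leq\lambda$ on the closure of $\hat D_{t_k}$. Let $\zeta\in\partial\hat D_{t_k}$. If $\zeta\in E_{s_k}$, then $p_k(\zeta)=p_{k-1}(\zeta)\leq\lambda$ by induction. Otherwise $\zeta\in C_t$ for some $t\in[s_k,t_k]$, and $p_k(\zeta)\leq v_{t_0}(\gamma(t))\leq\lambda$. The maximum principle proves the claim. By \eqref{coef},
\begin{equation}\label{sum}
\sum_j\bigl(b(t_j)-b(s_j)\bigr)=[p_n]_1\leq4R\lambda/\pi .
\end{equation}

In particular, $b(t)-b(s)\leq(4R/\pi)\max_{\gamma[s,t]}v_s$. Since $\gamma(s)\in A(D_s)$, \eqref{modulus} shows that $b$ is continuous. For $\lambda'>\lambda$, the compact set in the statement is covered by finitely many nonoverlapping intervals on which $v_{t_0}\circ\gamma\leq\lambda'$. Now apply \eqref{sum} and let $\lambda'\downarrow\lambda$.
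\end{proof}

Call $t>0$ \emph{fresh} if $C_t$ is disjoint from $E_s$ for every $s<t$. Taking $\lambda=0$ and $t_0$ rational in the lemma shows that $db$-almost every time is fresh.

\subsection{The Image of the Tip}
Let $I_t$ be the set of limit points of $h_t(z)$ as $z\to C_t$ in $D_t$. Since $v_t$ is continuous and vanishes on $C_t$, we have $I_t\subset\R$. For $f\in V(D)$ put
\[\omega_t(f)=\E(f,v_0-v_t).\]
One can think of $\omega_t$ as harmonic measure from infinity in $D_t$. By Lemma \ref{energy},
\begin{equation}\label{holder}
|\omega_t(f)-\omega_s(f)|^2\leq\pi\,|b(t)-b(s)|\,\E(f).
\end{equation}
Let $V_+$ be the set of nonnegative continuous $f\in V(D)$ that are constant on each hole.

\begin{lemma}\label{atom}
The functional $\omega_t$ is nonnegative on $V_+$. If $t$ is fresh and $f\in V_+$, then $\omega_t(f)\geq f(\gamma(t))\diam I_t$.
\end{lemma}

\begin{proof}
Let $\chi\in\T(D)$. Since $\chi\T(D_t)\subset\T(D_t)$, the function $\tilde\chi=\chi\circ h_t^{-1}$ extends to a locally Lipschitz function on $\half$. It has bounded support and finite energy, so it has vertical limits almost everywhere on $\R$. By conformal invariance,
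\begin{equation}\label{trace}
\omega_t(\chi)=-\E(\chi,v_t)=-\int_\half\partial_y\tilde\chi=\int_\R\tilde\chi(x+i0)\,dx .
\end{equation}
Every element of $V_+$ is a weak limit of nonnegative elements of $\T(D)$, so the first claim follows. If $0<k<f(\gamma(t))$, then $f\geq k\chi$ for some $\chi\in\T(D)$ with $0\leq\chi\leq1$ and $\chi=1$ near $C_t$. It is therefore enough to show that $\omega_t(\chi)\geq\diam I_t$ for such $\chi$.

Let $W$ be a Jordan neighborhood of $C_t$ on which $\chi=1$. Choose $s<t$ with $\gamma[s,t]\subset W$, so that $E_t\setminus W\subset E_s$. Since $t$ is fresh, $C_t$ lies in a component $W'$ of $W\setminus E_s$. Two points of $W'\cap D_t$ are separated neither by $E_t$ nor by $E_s\cup(\C\setminus W)$. These sets intersect in $E_s$, which is connected. By (T3), the two points lie in one component of $W\setminus E_t$. That component is saturated, so by (T2) they are joined by a path in $W\cap D_t$.

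Let $\xi_1<\xi_2$ belong to $I_t$. Shrinking $W$, we obtain a sequence of paths in $S_t$ on which $\tilde\chi=1$, whose endpoints tend to $\xi_1$ and $\xi_2$, and whose heights tend uniformly to $0$. The vertical line through any $x\in(\xi_1,\xi_2)$ meets all but finitely many of them. So $\tilde\chi(x+i0)=1$ for almost every such $x$, and \eqref{trace} gives $\omega_t(\chi)\geq\xi_2-\xi_1$.
\end{proof}

\begin{proposition}\label{point}
For $db$-almost every $t$, the set $I_t$ has at most one point.
\end{proposition}

\begin{proof}
For $\ell>0$ and $\chi\in\T(D)$ with $0\leq\chi\leq1$, let $X$ be the set of $t\in[0,T]$ such that
\[\chi(\gamma(t))=1,\qquad\omega_t(\chi)\leq\tfrac32\ell,\qquad\omega_t(f)\geq\ell f(\gamma(t))\text{ for all }f\in V_+.\]
It is compact by \eqref{holder}. Suppose $t$ is fresh and $\diam I_t>0$. By Lemma \ref{atom}, the infimum of $\omega_t(f)$ over $f\in V_+$ with $f(\gamma(t))=1$ is positive. By positivity of $\omega_t$, the infimum is unchanged if we use only those functions $\min\{1,n\dist(\cdot,\C\setminus W)\}$ that lie in $\T(D)$, where $n$ is an integer and $W$ is a Jordan neighborhood. Hence $t\in X$ for one of these countably many functions $\chi$ and a rational $\ell$. So it is enough to show that $Y=b(X)$ has Lebesgue measure $|Y|=0$.

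Let $s,t\in X$, and let $f\in V_+$ satisfy $f\leq\chi$, $f(\gamma(s))=0$, and $f(\gamma(t))=1$. Then $\omega_t(f)\geq\ell$, while $\omega_s(f)=\omega_s(\chi)-\omega_s(\chi-f)\leq\ell/2$. By \eqref{holder},
\begin{equation}\label{resist}
\ell^2\leq4\pi\,|b(t)-b(s)|\,\E(f).
\end{equation}

Fix $t_0\in X$ and let $\beta(t)=v_{t_0}(\gamma(t))$. Let $\psi\in\T(D)$ with $0\leq\psi\leq\chi$, and let $d_\psi$ be the diameter of $h_{t_0}(D_{t_0}\cap\supp\psi)$. Suppose $s,t\in X$ and $\psi(\gamma(s))=\psi(\gamma(t))=1$. We claim that
\begin{equation}\label{lip}
|\beta(t)-\beta(s)|\leq\frac{16\pi d_\psi}{\ell^2}|b(t)-b(s)|\quad\text{if }16\pi\E(\psi)|b(t)-b(s)|\leq\ell^2 .
\end{equation}
To prove this, we may assume $\lambda=\beta(t)-\beta(s)>0$. Take
\[f=\psi\min\{1,(v_{t_0}-\beta(s))_+/\lambda\}.\]
The integral of $|\nabla v_{t_0}|^2$ over $\supp\psi\cap\{\beta(s)<v_{t_0}<\beta(t)\}$ is the area of the image under $h_{t_0}$ of the part of this set in $D_{t_0}$. That image has width at most $d_\psi$ and height at most $\lambda$. So $\E(f)\leq2\E(\psi)+2d_\psi/\lambda$, and \eqref{resist} gives \eqref{lip}.

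Taking $\psi=\chi$, we see that $\beta=\tilde\beta\circ b$ on $X$ for a Lipschitz function $\tilde\beta$ on $Y$. Extend $\tilde\beta$ to a Lipschitz function on $\R$. We show next that $\tilde\beta'=0$ almost everywhere on $Y$.

Let $Z$ consist of $0$ and the heights of the nondegenerate slits of $S_{t_0}$. Since $\half\setminus S_{t_0}$ has area zero, $|Z|=0$. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set, so $\tilde\beta'=0$ almost everywhere on $\tilde\beta^{-1}(Z)$. All but countably many of the other points of $Y$ have the form $b(t)$, where $t\in X$, $\beta(t)\notin Z$, and $b$ takes this value only at $t$. For such a $t$, the tip $C_t$ is a cell of $D_{t_0}$. If it is a hole, the set of limit points of $h_{t_0}$ at $C_t$ is connected by (T1) and (T2), and lies in $\half\setminus S_{t_0}$ at height $\beta(t)$. It is therefore a single point. The same is clear if $C_t$ is a point of $D$. So $d_\psi$ can be made arbitrarily small by taking $\psi=\chi\chi_1$, where $\chi_1\in\T(D)$ is $[0,1]$-valued, equals $1$ near $C_t$, and is supported in a small neighborhood of $C_t$. If $s\in X$ and $b(s)$ is close to $b(t)$, then $s$ is close to $t$ and $\psi(\gamma(s))=1$. By \eqref{lip}, the derivative of $\tilde\beta$ along $Y$ vanishes at $b(t)$. This proves that $\tilde\beta'=0$ almost everywhere on $Y$.

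Let $J=[b(t_0),b(t_0)+\delta]$. Since $\beta(t_0)=0$, it follows that $\tilde\beta\leq c|J\setminus Y|$ on $J$, with $c$ independent of $\delta$. Lemma \ref{time} now gives
\[|J\cap Y|\leq\frac{4Rc}{\pi}|J\setminus Y| .\]
So $b(t_0)$ is not a density point of $Y$. As $t_0\in X$ was arbitrary, no point of $Y$ is a density point, and $|Y|=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{time}, Theorem \ref{chain} applies to the domains $D_t$. For $db$-almost every $s$, the time $s$ is fresh, $b$ takes the value $b(s)$ only at $s$, and $I_s$ has at most one point. Moreover, by Section \ref{pfchain}, $\nu_s$ is a weak limit of multiples of $\mu_{s,t_n}$ with $t_n\downarrow s$.

Let $W$ be a Jordan neighborhood of $C_s$. For large $n$ we have $E_{t_n}\setminus E_s\subset W$. The points $\zeta$ in Proposition \ref{step} lie in $E_{t_n}\setminus E_s$, so $\mu_{s,t_n}$ is supported in the closure of $h_s(D_s\cap W)$. As $W$ is arbitrary, $\nu_s$ is supported in $I_s$. Hence $I_s$ is exactly one point $\tilde U_s$, and $\nu_s$ is the unit mass there. By Theorem \ref{chain}, $\tilde U_s$ is regular and \eqref{maineq} holds. This proves (1) and (2).

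For (3) we factor $h_t$ through the maps $g_t$ of \eqref{LE}, as in \cite{Dre}. By (T3) and (T2), $D_t=D\setminus\gamma[0,t]$. We use the classical facts that $U_t=\lim_{z\to\gamma(t)}g_t(z)$ exists and is continuous, and that $g_t^{-1}(w)$ is jointly continuous for $t\geq0$ and $w\in\overline\half$ (see \cite[Chapter 4]{Law05} and \cite[Chapter 2]{Pom}).

Fix $t_0>0$ and $z\in D_{t_0}$. There is a disk $B$ about $U_{t_0}$ such that, for $t$ near $t_0$, the map $g_t^{-1}$ sends $B\cap\half$ into a small neighborhood of $\gamma(t_0)$ in $D$. On $B\cap\half$ define
\[\varphi_t=h_t\circ g_t^{-1},\qquad\Gamma_t=G_{D_t}(z,g_t^{-1}(\cdot)).\]
These functions are uniformly bounded, since $|h_t|\leq2R$ on $D_t\cap B_R$ and $G_{D_t}\leq G_D$. Both $\imag\varphi_t$ and $\Gamma_t$ are positive and vanish on $B\cap\R$. So $\varphi_t$ and $\Gamma_t$ extend to $B$ by reflection, and $\varphi_t'>0$ on $B\cap\R$. Hence $\tilde U_t=\varphi_t(U_t)$ exists and $S_t$ contains a half-disk about it. It is therefore regular, and
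\begin{equation}\label{last}
H_{S_t}(h_t(z),\tilde U_t)=\frac{\partial_y\Gamma_t(U_t)}{2\varphi_t'(U_t)} .
\end{equation}

At each point of $B\cap\half$, $\varphi_t$ is continuous in $t$ by (2). So is $\Gamma_t$. Indeed, for $s<t$ the function $G_{D_s}(z,\cdot)-G_{D_t}(z,\cdot)$ is nonnegative and harmonic on $D_t$ with first coefficient $\frac2\pi(v_s(z)-v_t(z))$, and Lemma \ref{normal} bounds it locally by a multiple of that coefficient. By normality, $\varphi_t$, $\Gamma_t$, and their derivatives are continuous in $t$, locally uniformly on $B$. Thus $\tilde U_t$ and \eqref{last} are continuous at $t_0$. This holds for every $z$, so Lemma \ref{normal} shows that $\CH_{S_t}(h_t(z),\tilde U_t)$ is continuous at $t_0$ as well. If $D$ contains a half-disk about $\gamma(0)$, the same argument works for $t_0=0$. Differentiating \eqref{maineq} now gives \eqref{KL}. \qed

\end{document}
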